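# On the optimal moment condition in the central limit theorem for real zeros of random polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of real zeros of a polynomial with independent, identically distributed coefficients. Maslova proved that this number is asymptotically normal when the coefficients are centred and have a moment of order $2+\varepsilon$. We show that the condition $\mathbb E\exp\{(\log\log(e+|\xi|))^\gamma\}<\infty$ guarantees asymptotic normality if and only if $\gamma>3$. No centring, symmetry or regularity of the tails is assumed. If the coefficients have a moment of any positive order, the variance is of exact order $\log n$, and we obtain a Berry–Esseen bound that is optimal up to a power of $\log\log n$. The proofs adapt a method of Basse-O'Connor, Heinrich and Podolskij for discontinuous functionals of heavy-tailed moving averages.

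## 1 Introduction

The real zeros of random polynomials have been studied for more than eighty years, and their expected number is by now understood for very general coefficients. For degree $n$ it is asymptotic to $\frac2\pi\log n$ when the coefficients are centred and in the domain of attraction of the normal law [6, 8, 11]. Other constants appear for stable coefficients [12] and for logarithmic tails [18], and the bound $O(\log n)$ holds for every distribution [19].

This paper concerns the fluctuations. We consider
$$P_n(x)=\sum_{j=0}^n\xi_jx^j, \tag{1.1}$$
where the $\xi_j$ are independent copies of a real random variable $\xi$, and we write $N_n$ for the number of real zeros of $P_n$.

Maslova [13] proved that $\operatorname{var}N_n\sim\frac4\pi(1-\frac2\pi)\log n$ and that $N_n$ is asymptotically normal, provided that $\mathbb E\xi=0$, $\mathbb P(\xi=0)=0$ and $\mathbb E|\xi|^{2+\varepsilon}<\infty$. O. Nguyen and Vu [15] removed the second condition and allowed polynomially growing weights. The variance for such weights is studied in [3, 14], and non-centred coefficients are treated in [4]. All central limit theorems for (1.1) that we have found in the literature keep the moment of order $2+\varepsilon$. Some condition is necessary. Kabluchko and Zaporozhets [10] showed that $N_n$ is tight if, for example, $\xi$ is symmetric and non-zero and $\log|\xi|$ has a regularly varying tail with index in $(-1,0)$.

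Our aim is to find where, between these two extremes, the central limit theorem breaks down. Comparison with Gaussian coefficients is not available, and without regular tails there need not be any limiting random function to compare with.

We use instead an idea of Basse-O'Connor, Heinrich and Podolskij [1]. They study sums $\sum_r f(Y_r)$, where $Y$ is a stable moving average and $f$ may be discontinuous. They place all regularity assumptions on the smoothed function $\Phi(y)=\mathbb Ef(y+Y_r)$. In the short memory case they then truncate the kernel, as in [17], to reduce the problem to finitely dependent variables. In our setting,
$$P_n(\exp(-e^{-v}))=\xi_0+\sum_{j=1}^n\xi_j\exp(-e^{\log j-v})$$
is a moving average in $v$ with non-stationary noise, and its sign changes form a discontinuous functional. We prove a regularity estimate of the required kind for every coefficient law. When the tails are heavy, the smoothing comes from the random positions of the large coefficients.

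Section 2 states the results and outlines the proofs, and Section 3 contains preliminaries. The central limit theorems are proved in Section 4 and their optimality in Section 5. Three technical proofs are deferred to Section 6.

## 2 The setting and main results

Throughout, $\xi$ is real and not almost surely constant. Zeros are counted with multiplicity, and all zero counts are $0$ when $P_n\equiv0$. Let $\Psi$ be the standard normal distribution function, and set
$$\sigma_n^2=\operatorname{var}N_n,\qquad d_n=\sup_{x\in\mathbb R}\big|\mathbb P(N_n-\mathbb EN_n\le x\sigma_n)-\Psi(x)\big|.$$
We use the following scale of conditions, indexed by $\gamma>0$.

**Assumption (M$_\gamma$):** $\ \mathbb E\exp\{(\log\log(e+|\xi|))^\gamma\}<\infty$.

A finite moment of any positive order implies (M$_\gamma$) for every $\gamma$. For $\gamma>1$, (M$_\gamma$) implies that $\log(e+|\xi|)$ has moments of all orders. The constants below may depend on $\gamma$ and on the law of $\xi$.

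### 2.1 Central limit theorems

**Theorem 2.1.** *Suppose that (M$_\gamma$) holds for some $\gamma>3$. Then $(N_n-\mathbb EN_n)/\sigma_n$ converges in distribution to $\mathcal N(0,1)$. More precisely, for all large $n$,*
$$\sigma_n^2\ge c(\log n)^{1-1/\gamma},\qquad d_n\le C\,\frac{(\log\log n)^{12}}{(\log n)^{(\gamma-3)/(2\gamma)}}.$$

**Theorem 2.2.** *Suppose that $\mathbb E|\xi|^\delta<\infty$ for some $\delta>0$. Then, for all large $n$,*
$$c\log n\le\sigma_n^2\le C\log n,\qquad d_n\le C\,\frac{(\log\log n)^{13}}{\sqrt{\log n}}.$$

### 2.2 The critical exponent

Theorem 2.1 fails at $\gamma=3$, even with an arbitrarily large constant in the exponent.

**Theorem 2.3.** *For every $K>0$ there is a symmetric random variable $\xi$ with $|\xi|\ge1$ and*
$$\mathbb E\exp\{K(\log\log(e+|\xi|))^3\}<\infty$$
*such that $N_n\to\infty$ almost surely, but $(N_n-m_n)/v_n$ does not converge in distribution to $\mathcal N(0,1)$ for any choice of $m_n\in\mathbb R$ and $v_n>0$.*

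**Remark 2.4.** (i) Since $N_n$ is integer valued, Chebyshev's inequality shows that it has an atom of mass at least $c/(1+\sigma_n)$. The rate in Theorem 2.2 is therefore optimal up to the power of $\log\log n$.

(ii) The complex zeros concentrate almost surely at the unit circle exactly when $\mathbb E\log(e+|\xi|)<\infty$, see [9]. By Theorem 2.3, even all logarithmic moments together do not suffice for the central limit theorem.

(iii) The exponent $3$ has the following explanation. The zeros are spread over about $\log n$ dyadic scales of $|\log|x||$. Under (M$_\gamma$), a single coefficient can dominate the polynomial on about $\tau=(\log n)^{1/\gamma}$ scales. The variance contributed by the bulk can then be as small as $(\log n)/\tau$, while one exceptional coefficient can remove about $\tau$ zeros. This effect is negligible when $\tau^3\ll\log n$.

### 2.3 Outline of the proofs

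- On each scale we replace the zeros by the sign changes of a truncated sum on a grid. Sign changes and truncations are classical in this subject [6, 13, 15]. Here they are justified by the smoothing estimate of Lemma 4.1, which plays the role of the assumptions on $\Phi$ in [1].
- The number of zeros on one scale has stretched exponential tails for every coefficient law. To prove this we remove the large terms by Rolle's theorem before applying Jensen's formula.
- The lower bound for the variance comes from parity. Exchanging neighbouring coefficients beyond a given index changes a local zero count by an odd number. Such exchanges were used for anti-concentration in [19].
- In the counterexample, two monomials dominate the polynomial near most of its zeros, as in [10].

## 3 Preliminaries

The positive constants $c,C$ may change from line to line. We write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$, and $\tilde Y$ denotes the difference of two independent copies of $Y$.

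*Scales.* Let $L=\lfloor\log_2n\rfloor$. For $0\le k\le L$, $m=2^k$ and $\kappa=\pm1$, put
$$F(z)=P_n(\kappa e^{-z/m}),\qquad S(z)=\sum_{j=0}^n\kappa^je^{-jz/m}.$$
Let $I_k=(1,2]$ for $k<L$ and $I_L=[0,2]$. Let $N_k^\kappa$ be the number of zeros of $F$ in $I_k$, and let $N_*$ be the number of zeros of $P_n$ in $(-e^{-2},e^{-2})$. Together these variables count the zeros in $[-1,1]$. The other real zeros are reciprocals of zeros of the reversed polynomial $\sum_j\xi_{n-j}x^j$, which has the same law as $P_n$.

*Truncated moments.* Define
$$G(a)=\mathbb E\min(1,\xi^2/a^2),\qquad a>0.$$
This function is continuous and decreases from $\mathbb P(\xi\neq0)$ to $0$, while $a^2G(a)$ is non-decreasing. Moreover,
$$\mathbb P(|\xi|>a)\le G(a),\qquad \mathbb E[\xi^2;|\xi|\le a]\le a^2G(a). \tag{3.1}$$
For $v\ge1/G(1)$, let $a(v)$ be the largest solution of $G(a)=1/v$. Then $a(v)$ is increasing and $a(v)\ge\max(1,c\sqrt v)$.

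Let $\tilde G$ be the corresponding function for $\tilde\xi$. There is a $c_0>0$ such that
$$\tilde G(a)\ge c_0G(a)\qquad\text{for all }a>0. \tag{3.2}$$
For $a\le1$ this follows from $\tilde G(a)\ge\tilde G(1)>0$. For $a\ge1$, choose $b_0$ with $\mathbb P(|\xi|\le b_0)\ge1/2$, and combine $\tilde G(a)\ge\frac18(G(a)-4b_0^2a^{-2})$ with $\tilde G(a)\ge\tilde G(1)a^{-2}$.

*Classical inequalities.* Put $Q(Y,h)=\sup_y\mathbb P(|Y-y|\le h)$. Esseen's inequalities [16, Chapter III] state that, with an absolute constant $C$ and for independent $Y_j$,
$$Q(Y,h)\le Ch\int_{|\theta|\le1/h}|\mathbb Ee^{i\theta Y}|\,d\theta, \tag{3.3}$$
$$Q\Big(\sum_jY_j,h\Big)\le C\Big(\sum_j\mathbb E\min(1,\tilde Y_j^2/h^2)\Big)^{-1/2}. \tag{3.4}$$
By Jensen's formula, if $f$ is entire and $r_1<r_2$, the number of zeros of $f$ in $|z-z_0|\le r_1$ is at most
$$\frac{1}{\log(r_2/r_1)}\log\frac{\max_{|z-z_0|\le r_2}|f(z)|}{|f(z_0)|}. \tag{3.5}$$

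The next result needs no moment assumption. It is proved in Section 6.

**Proposition 3.1.** *There are constants $C_1,C$ such that $\mathbb P(N_k^\kappa>C_1u^{12})\le C2^{-u}$ for all $n\ge1$, $0\le k\le L$, $\kappa=\pm1$ and $u\ge1$.*

**Lemma 3.2.** *Under (M$_\gamma$) with $\gamma>1$, every moment of $N_*$ is bounded in $n$. If $\mathbb E|\xi|^\delta<\infty$, then $\mathbb P(N_*>u)\le Ce^{-cu}$.*

*Proof.* Choose $c_1>0$ with $\mathbb P(|\xi|\ge c_1)>0$. Let $j_0$ be the first index with $|\xi_j|\ge c_1$, which is geometrically distributed. If $j_0>n$, then $N_*\le j_0$. Otherwise Cauchy's estimate gives a point $x_0$ with $|x_0|=1/4$ and $|P_n(x_0)|\ge c_14^{-j_0}$, and we apply (3.5) at $x_0$ with radii $1/2$ and $5/8$. In both cases
$$N_*\le C\Big(1+j_0+\sup_{j\ge0}(\log|\xi_j|-j/16)_+\Big).$$
The supremum exceeds $u>0$ with probability at most $\sum_j\mathbb P(\log|\xi|>u+j/16)$. This gives both claims. ∎

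We also need a Berry–Esseen bound that involves only the total variance. Bounds of this form are known, see for example [5]. A short proof is included in Section 6.

**Lemma 3.3.** *Let $X_1,\dots,X_r$ be centred and $1$-dependent, with $|X_i|\le B$ and $v^2=\operatorname{var}\sum_iX_i>0$. Then $\sup_x|\mathbb P(\sum_iX_i\le xv)-\Psi(x)|\le CB/v$, where $C$ is absolute.*

## 4 Proofs of Theorems 2.1 and 2.2

*Definitions and notation.* Let $t\ge t_0$ be an integer, where $t_0$ is a large constant, and let $40t\le k\le L-3t$. Set
$$T=2^t,\quad \varepsilon=T^{-13},\quad m=2^k,\quad a=a(m/T),\quad \mu=\mathbb E[\xi;|\xi|\le a].$$
Thus $m\ge T^{40}$, $G(a)=T/m$ and $|\mu|\le aT^{-19}$. An index $j\le n$ is called *big* if $|\xi_j|>a$. We measure the size of $F$ by
$$A(z)=\max\Big(a,\ \max_{j\le n}|\xi_j|e^{-jz/m}\Big).$$

The following smoothing estimate is proved in Section 6. It controls the oscillation of $\Phi(y)=\mathbb E\operatorname{sgn}(y+F(z))$ near the origin, even for perturbations proportional to the random size $A(z)$.

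**Lemma 4.1.** *For $z\in[1,2]$ and $\kappa=\pm1$ we have $\mathbb P(|F(z)|\le\varepsilon A(z))\le CT^{-12}$.*

### 4.1 Truncation of the kernel

Write $j^*=2\lfloor j/2\rfloor$. For $s=z/m$ with $z\in[1,2]$, define
$$w_j(s)=e^{-j^*s}\mathbf 1\{T^{-40}\le j^*s\le T^2\},\qquad e_j(s)=e^{-js}-w_j(s),$$
$$Y^-(s)=\sum_{j\le n}(-1)^jw_j(s)\xi_j,\qquad Y^+(s)=\sum_{j\le n}w_j(s)\xi_j+\mu\sum_{j\le n}e_j(s).$$
The weights $w_{2i}$ and $w_{2i+1}$ are equal. Note also that $Y^-(s)$ depends on $k$ only through $s$.

Let $\Gamma=\{1+iT^{-11}:0\le i\le T^{11}\}$. Let $D^\kappa_{k,t}$ be the number of pairs of neighbouring points of $\Gamma/m$ at which $Y^\kappa$ has strictly opposite signs. With $\lambda=\lceil10\log_2L\rceil$, put
$$N_{k,t}=\sum_{\kappa=\pm1}\min\big(D^\kappa_{k,t},\,C_1(t\wedge\lambda)^{12}\big).$$
This variable depends only on the coefficients $\xi_j$ with
$$2^{k-40t-1}\le j\le2^{k+2t}+1. \tag{4.1}$$
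All these indices are smaller than $n/2$. Scales at distance at least $43t$ use disjoint sets of indices.

Let $\Omega_{k,t}$ be the event that, for both values of $\kappa$, the function $Y^\kappa$ does not vanish on $\Gamma/m$ and $D_{k,t}^\kappa=N_k^\kappa\le C_1(t\wedge\lambda)^{12}$.

**Proposition 4.2.** *We have $\mathbb P(\Omega_{k,t}^c)\le C2^{-(t\wedge\lambda)}+\pi_{k,t}$, where*
$$\pi_{k,t}=\mathbb P\big(|\xi_j|>ae^{j/(4m)}\text{ for some }mT<j\le n\big).$$

*Proof.* Fix $\kappa$ and put $\eta_j=\xi_j\mathbf 1\{|\xi_j|\le a\}-\mu$. These variables are centred, with variance at most $a^2T/m$. The errors of the weights satisfy
$$|e_j(s)|\le\begin{cases}1,& j\le2mT^{-40},\\ 4m^{-1}e^{-js},&2mT^{-40}<j\le mT,\\ e^{-js},&j>mT.\end{cases} \tag{4.2}$$
Hence $\sum_je_j(s)^2\le CmT^{-40}$. We claim that the following statements hold outside an event of probability $C/T+\pi_{k,t}$.

(a) At most $T^3$ indices $j\le mT$ are big, and no index $j\le2mT^{-40}$ is big.

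(b) The sum of $|\xi_j|e^{-j/(2m)}$ over the big indices $j>mT$ is at most $ae^{-T/8}$.

(c) $|\sum_j\kappa^j\eta_je^{-j\zeta/m}|\le Ta$ for all complex $\zeta$ with $|\zeta-3/2|\le1$.

(d) $|\sum_j\kappa^j\eta_je_j(z/m)|\le\varepsilon a/2$ for all $z\in\Gamma$.

(e) $|F(z)|>\varepsilon A(z)$ for all $z\in\Gamma$.

Statement (a) follows from Markov's inequality. Outside the event defining $\pi_{k,t}$, the sum in (b) is at most $a\sum_{j>mT}\mathbf 1\{j\text{ big}\}e^{-j/(4m)}$, whose mean is at most $CaTe^{-T/4}$. The function in (c) has second moment at most $CTa^2$ for $\operatorname{Re}\zeta\ge1/4$. By subharmonicity, the same bound holds for its supremum over the disc. Each sum in (d) has variance at most $Ca^2T^{-39}$, so Chebyshev's inequality and a union bound apply. Statement (e) follows from Lemma 4.1.

Assume (a)–(e), and let $z\in\Gamma$ and $|\zeta-z|\le1/T$. By (a)–(c),
$$|F(\zeta)-\mu S(\zeta)|\le CT^3A(z).$$
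If $\kappa=-1$, then $|\mu S(\zeta)|\le Ca$. If $\kappa=1$, then $|S(\zeta)|\le Cm\le CS(z)$, and so $|\mu S(\zeta)|\le C|F(z)|+CT^3A(z)$. In both cases (e) gives
$$|F(\zeta)|\le CT^{16}|F(z)|.$$
By (3.5), the number of zeros within distance $T^{-11}$ of $z$ is at most $\log(CT^{16})/\log T^{10}<2$. Therefore $N_k^\kappa$ equals the number of sign changes of $F$ on $\Gamma$.

Since $\sum_j(-1)^jw_j(s)=0$, we have
$$F(z)-Y^\kappa(z/m)=\sum_j\kappa^j\eta_je_j(z/m)+\sum_{j\text{ big}}\kappa^j\xi_je_j(z/m)+\mathbf 1\{\kappa=-1\}\mu S(z).$$
By (a), (b), (d) and (4.2), the modulus of the right-hand side is at most
$$\varepsilon a/2+4m^{-1}T^3A(z)+ae^{-T/8}+aT^{-19}<\varepsilon A(z).$$
Thus $F(z)$ and $Y^\kappa(z/m)$ have the same non-zero sign for all $z\in\Gamma$. Proposition 3.1 with $u=t\wedge\lambda$ completes the proof. ∎

### 4.2 A lower bound for the variance

From now on $n$ is large. Set
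$$\tau=\lceil3(\log n)^{1/\gamma}\rceil\ \text{ for Theorem 2.1},\qquad\tau=\lambda\ \text{ for Theorem 2.2}.$$
In both cases $\tau\ge\lambda$ and $\tau^3=o(L)$. Define
$$\mathcal K=\{k:40\tau\le k\le L-3\tau\},\qquad W_t=\sum_{k\in\mathcal K}N_{k,t},\quad t_0\le t\le\tau.$$

**Lemma 4.3.** *For $t_0\le t\le\tau$,*
$$\operatorname{var}W_t\ge\frac14\Big\lfloor\frac{|\mathcal K|}{100t}\Big\rfloor-\frac12\sum_{k\in\mathcal K}\mathbb P(\Omega_{k,t}^c).$$

*Proof.* Choose $\lfloor|\mathcal K|/(100t)\rfloor$ disjoint integer intervals $\mathcal K_i=[k_i-50t,k_i+50t)$ in $\mathcal K$, and put $V_i=\sum_{k\in\mathcal K_i}N_{k,t}$. Let $\phi_i$ act on the sequence $(\xi_j)_{j\ge0}$ by exchanging $\xi_{2j}$ and $\xi_{2j+1}$ whenever $2j\ge2^{k_i}$. These maps commute and preserve the law of the sequence.

The variables $Y^+(s)$ are invariant under $\phi_i$. By (4.1), $\phi_i$ leaves $Y^-$ unchanged on the scales $k<k_i-2t$, and replaces it by $-Y^-$ on the scales $k>k_i+40t$. In particular, $N_{k,t}\circ\phi_i=N_{k,t}$ for $k\notin\mathcal K_i$.

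Now apply each $\phi_i$ independently with probability $1/2$. This preserves the law of $W_t$. Conditioning on the original sequence gives
$$\operatorname{var}W_t\ge\frac14\sum_i\mathbb E(V_i-V_i\circ\phi_i)^2.$$
Suppose that a sequence and its image under $\phi_i$ both belong to $\bigcap_{k\in\mathcal K_i}\Omega_{k,t}$. The grids of neighbouring scales share an endpoint. So the parity of $\sum_{k\in\mathcal K_i}D^-_{k,t}$ is determined by the signs of $Y^-$ at the two extreme grid points. The map $\phi_i$ changes exactly one of these signs, and hence $V_i-V_i\circ\phi_i$ is odd. This situation has probability at least $1-2\sum_{k\in\mathcal K_i}\mathbb P(\Omega_{k,t}^c)$. Summing over $i$ proves the lemma. ∎

### 4.3 Proof of Theorem 2.1

The argument up to (4.4) applies to both choices of $\tau$. Since $a\ge1$, Markov's inequality gives
$$\pi_{k,\tau}\le n\,\mathbb P(\log|\xi|>2^{\tau-2})\le C/n.$$
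Proposition 4.2 therefore yields $\mathbb P(\Omega_{k,\tau}^c)\le CL^{-10}$ for all $k\in\mathcal K$.

Let $W_\tau'$ be the analogue of $W_\tau$ for the reversed polynomial. By (4.1), it is an independent copy of $W_\tau$. Write
$$N_n=W_\tau+W_\tau'+\Delta_n.$$
Then $|\Delta_n|$ is bounded by
$$N_*+\sum_{k\notin\mathcal K}(N_k^++N_k^-)+\sum_{k\in\mathcal K}|N_k^++N_k^--N_{k,\tau}|$$
plus the same expression for the reversed polynomial. The first sum has $43\tau$ terms. Each term of the second sum vanishes on $\Omega_{k,\tau}$, and by Proposition 3.1 and Hölder's inequality its $L^2$ norm is at most $C\lambda^{12}L^{-5/2}$. Using Proposition 3.1 and Lemma 3.2 for the other terms, we obtain
$$\|\Delta_n\|_2\le C\tau,\qquad\mathbb P(|\Delta_n|>C\tau\lambda^{12})\le C/L. \tag{4.3}$$

Put $v^2=\operatorname{var}(W_\tau+W_\tau')$. Lemma 4.3 gives $v^2\ge cL/\tau$. Hence $|\sigma_n-v|\le C\tau=o(v)$.

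Group the summands of $W_\tau$ and $W_\tau'$ into blocks of $43\tau$ consecutive scales. The block sums are $1$-dependent and bounded by $C\tau\lambda^{12}$, so Lemma 3.3 applies to them after centring. By (4.3), adding $\Delta_n-\mathbb E\Delta_n$ increases the Kolmogorov distance by at most $C\tau\lambda^{12}/v+C/L$. Replacing $v$ by $\sigma_n$ increases it by at most $C\tau/v$. Thus
$$\sigma_n\sim v,\qquad d_n\le C\tau\lambda^{12}/v+C/L. \tag{4.4}$$
Inserting $v^2\ge cL/\tau$ and $\tau=\lceil3(\log n)^{1/\gamma}\rceil$ proves Theorem 2.1. ∎

### 4.4 Proof of Theorem 2.2

By (4.4), it suffices to show that $cL\le\operatorname{var}W_\tau\le CL$. Put $\alpha_k=\log a(2^k)$. This sequence is increasing, and $0\le\alpha_k\le Ck$ because $G(x)\le Cx^{-(\delta\wedge2)}$.

Fix $t_0\le t\le\tau$. Call $k\in\mathcal K$ *regular* if $\alpha_{k+2i}-\alpha_{k-t}\le2^{i-2}$ for all $i\ge t$. For regular $k$ and $2^{k+i}<j\le2^{k+i+1}$ with $i\ge t$, we have $ae^{j/(4m)}\ge a(2^{k+2i})$. By (3.1), it follows that $\pi_{k,t}\le\sum_{i\ge t}2^{-i}=2^{1-t}$.

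Telescoping gives, for $i\ge t$,
$$\sum_{k\in\mathcal K}(\alpha_{k+2i}-\alpha_{k-t})\le3i\,\alpha_{L+2i}\le Ci^2L.$$
So at most $CL\sum_{i\ge t}i^22^{-i}$ scales are not regular. Proposition 4.2 now yields
$$\sum_{k\in\mathcal K}\mathbb P(\Omega_{k,t}^c)\le CL2^{-t/2}. \tag{4.5}$$

For $t<\tau$, the differences $N_{k,t+1}-N_{k,t}$ are $Ct$-dependent in $k$. They are bounded by $Ct^{12}$ and vanish on $\Omega_{k,t}\cap\Omega_{k,t+1}$. Therefore $\operatorname{var}(W_{t+1}-W_t)\le Ct^{25}2^{-t/2}L$. Summing the standard deviations, we get
$$\operatorname{var}(W_\tau-W_t)\le C2^{-t/3}L.$$
On the other hand, Lemma 4.3, (4.5) and (4.1) give
$$(c/t-C2^{-t/2})L\le\operatorname{var}W_t\le Ct^{25}L.$$
The constants do not depend on $t$. Fixing a sufficiently large $t$ and applying the triangle inequality completes the proof. ∎

## 5 Proof of Theorem 2.3

*The law.* Choose $\beta>0$ with $27K\beta^2<1$, and set
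$$\nu_i=\exp(\beta i^{3/2}),\qquad R_i=\frac{\nu_{i+1}}{\nu_i},\qquad\Lambda_i=\sum_{l=1}^iR_l^2,\qquad s_i=\frac{R_i^{3/2}}{\nu_i}.$$
The sequence $R_i$ is increasing, with $\log R_i\sim\frac32\beta\sqrt i$ and $R_{i+1}/R_i\to1$. Thus $R_i$ grows faster than every power of $i$, and $\exp(R_i^{1/3})$ grows faster than every power of $\nu_{i+1}$. The sequence $s_i$ eventually decreases to $0$.

Fix $i_1\ge1$ with $\sum_{i\ge i_1}1/\nu_i<1$. Let $\xi$ be symmetric, with $|\xi|=e^{\Lambda_i}$ with probability $1/\nu_i$ for each $i\ge i_1$, and $|\xi|=1$ otherwise. We say that a coefficient, or its index, has *type* $i$ in the first case and type $0$ in the second. The moment condition holds because $(\log\Lambda_i)^3\sim27\beta^3i^{3/2}$.

*Step 1: two dominant terms.* Put $J_{i_1-1}=-1$, and let $J_i$ be the first index of type $i$ after $J_{i-1}$. The gaps $J_i-J_{i-1}$ are independent and geometric, with means $\nu_i$. By the Borel–Cantelli lemma, the following holds almost surely for all large $i$:

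- $J_i\le i^2\nu_i$;
- no index of type $i$ lies in $[0,\nu_i/i^2]$ or in $(J_i,J_i+\nu_i/i^2]$.

In particular, $J_i$ is eventually the first of all indices of type $i$.

Let $U_i=U_i(s)=e^{\Lambda_i-J_is}$. We claim that, for large $i$ and all $s\in[s_{i+1},s_i]$,
$$\sum_{j\ne J_i,J_{i+1}}(1+j+J_i)|\xi_j|e^{-js}\le\tfrac18\max(U_i,U_{i+1}). \tag{5.1}$$
On this interval $s\ge R_i^{1/2}/\nu_i$ and $U_i\ge\exp(\Lambda_{i-1}+R_i^2/2)$. We distinguish three kinds of indices.

- If $j$ has type less than $i$, then $|\xi_j|\le e^{\Lambda_{i-1}}$.
- If $j$ has type $l\ge i+2$, then $js\ge\nu_ls_{l-1}/l^2=R_{l-1}^{5/2}/l^2\ge2\Lambda_l$. Hence $|\xi_j|e^{-js}\le e^{-js/2}$.
- If $j\neq J_l$ has type $l\in\{i,i+1\}$, then $(j-J_l)s\ge2R_i^{1/3}$. Hence $|\xi_j|e^{-js}\le U_l\exp(-R_i^{1/3}-(j-J_l)s/2)$.

Summing these bounds shows that the left-hand side of (5.1) is at most $C\nu_{i+1}^3\exp(-R_i^{1/3})\max(U_i,U_{i+1})$. This proves the claim.

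Let $n\ge J_{i+1}$ and $f(s)=P_n(\kappa e^{-s})$. As $i\to\infty$, the ratio $U_{i+1}/U_i$ tends to $0$ at $s_i$ and to $\infty$ at $s_{i+1}$. By (5.1), $f$ can vanish in $[s_{i+1},s_i]$ only on the subinterval where this ratio lies in $[1/2,2]$. There, again by (5.1), the derivative of $e^{J_is}f(s)$ does not vanish. So $f$ has one simple zero in $[s_{i+1},s_i]$ if its two dominant terms have opposite signs, and no zero otherwise.

Write $\epsilon_i=\operatorname{sgn}\xi_{J_i}$. The two values of $\kappa$ together contribute
$$\chi_i=1-\epsilon_i\epsilon_{i+1}\mathbf 1\{J_{i+1}-J_i\text{ is even}\}$$
zeros. Given the moduli of all coefficients, the products $\epsilon_i\epsilon_{i+1}$ are independent random signs. It follows that $N_n\to\infty$ almost surely.

*Step 2: a decomposition.* From now on $n=\lfloor\nu_I\rfloor$ with $I\to\infty$. Almost surely, $P_n$ converges locally uniformly in the unit disc to a non-zero function. By Hurwitz's theorem, the number of its zeros in any compact subset of the disc stays bounded. Hence $P_n$ has $\sum_{i=i_1}^{I-2}\chi_i+O(1)$ real zeros with $|x|\le e^{-s_{I-1}}$.

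The reversed coefficient sequence, extended by further independent copies of $\xi$, has the same law. So the same formula holds for the reversed polynomial, with variables $J_i',\chi_i'$ and an error $O_{\mathbb P}(1)$. Let $Z_I$ be the number of real zeros with $|\log|x||<s_{I-1}$. Then
$$X_I:=\frac{N_n-2I}{\sqrt I}=\zeta_I+\frac{Z_I}{\sqrt I}+o_{\mathbb P}(1),\qquad\zeta_I=\frac1{\sqrt I}\sum_{i=i_1}^{I-2}(\chi_i+\chi_i'-2). \tag{5.2}$$
With probability tending to one, $J_{I-1}$ and $J'_{I-1}$ are less than $n/2$. Given the moduli, $\sqrt I\zeta_I$ is then a sum of independent random signs, one for each even gap. By the law of large numbers there are $I+o_{\mathbb P}(I)$ such gaps. Therefore the conditional law of $\zeta_I$ given the moduli converges in probability to $\mathcal N(0,1)$.

*Step 3: the zeros near $\pm1$.* Let $E_1$ be the event that exactly one of $\xi_0,\dots,\xi_n$ has type $I$ and none has a higher type. Let $E_0$ be the event that all of them have type less than $I$. Both probabilities tend to $e^{-1}$.

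On $E_1$, the term of type $I$ exceeds the sum of the moduli of all other terms for $0\le s\le s_I$, because $\exp(R_I^2-R_I^{3/2})>n$. Step 1 applies on $[s_I,s_{I-1}]$. The same holds for the reversed polynomial, and so
$$\mathbb P(E_1\cap\{Z_I>4\})\to0. \tag{5.3}$$

Next, condition on $E_0$, and write $\nu=\nu_{I-1}$ and $R=R_{I-1}$. Uniformly in $s\ge0$,
$$e^{-\Lambda_{I-1}}P_n(e^{-s})=\sum_{j\le n}\eta_je^{-js}+O(ne^{-R^2}),$$
where the $\eta_j\in\{-1,0,1\}$ are i.i.d. and symmetric with $\mathbb E\eta_j^2\sim1/\nu$. Suppose that $R^{-2/3}\le s\nu\le R^{-1/3}$, so that $s\nu\to0$ and $sn\to\infty$. By Lyapunov's theorem, along any such choice of $s$, the vector
$$\sqrt{s\nu}\,e^{-\Lambda_{I-1}}\big(P_n(e^{-s}),P_n(e^{-2s})\big)$$
converges to a centred Gaussian vector with variances $1/2$, $1/4$ and covariance $1/3$. This vector is non-degenerate. Thus a sign change between $s$ and $2s$ has probability at least $c$, uniformly in the stated range.

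The range contains $q\ge c\sqrt I$ disjoint intervals $(s,2s)$. The number of them with a sign change is at most $q$ and has mean at least $cq$. Consequently, for some $c>0$,
$$\liminf_{I\to\infty}\mathbb P(Z_I\ge c\sqrt I)>0. \tag{5.4}$$

*Step 4: conclusion.* Since $E_1$ is determined by the moduli, (5.2) and (5.3) give, for $x<x'$,
$$\limsup\mathbb P(X_I\le x)\le\Psi(x),\qquad\liminf\mathbb P(x<X_I\le x')\ge e^{-1}(\Psi(x')-\Psi(x)).$$
Suppose that $N_n$ is asymptotically normal under some normalisation. Then the Kolmogorov distance between the law of $X_I$ and some law $\mathcal N(\mu_I,w_I^2)$ tends to zero. The second inequality confines $(\mu_I,w_I)$ to a compact subset of $\mathbb R\times(0,\infty)$. Every limit point $(\mu,w)$ satisfies
$$e^{-1}\Psi(x)\le\Psi((x-\mu)/w)\le\Psi(x),\qquad x\in\mathbb R.$$
Letting $x\to-\infty$ forces $w=1$ and $\mu=0$. Hence $X_I$ and $\zeta_I$ have the same limit law, and
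$$\mathbb E\big[\arctan(\zeta_I+Z_I/\sqrt I)-\arctan\zeta_I\big]\to0.$$
As $Z_I\ge0$ and $\zeta_I$ is tight, $Z_I/\sqrt I\to0$ in probability. This contradicts (5.4). ∎

## 6 Auxiliary results

**Proof of Lemma 4.1.** Put $\rho=e^{-z/m}$, $\varepsilon'=e^2\varepsilon$ and $F=F(z)$. We first show that
$$\mathbb P\big(|F|\le\varepsilon'|\xi_j|\rho^j\text{ for some big }j\big)\le C\varepsilon T. \tag{6.1}$$
Let $\xi'$ be a further independent copy of $\xi$. In the event belonging to the index $j$, replace $\xi_j$ by $\xi'$. The new event has the same probability and is independent of $\xi_j$. Since $\varepsilon'a\ge cT^6$, we have $\mathbb P(|\xi_j|\le\varepsilon'a)\ge1/2$. Intersecting with the latter event, we bound the left-hand side of (6.1) by
$$2\sum_j\mathbb P\Big(|\xi'|>a,\ \big||F|-|\xi'|\rho^j\big|\le2\varepsilon'|\xi'|\rho^j\Big).$$
For given $F$ and $\xi'\ne0$, the last inequality holds for at most $1+C\varepsilon m$ values of $j$. As $\mathbb P(|\xi'|>a)\le T/m$, this proves (6.1).

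It remains to estimate $\mathbb P(|F|\le\varepsilon a)$. Suppose first that $\mathbb P(|\xi|>a)\ge c_0T/(4m)$. With probability at least $1-e^{-cT}$ there is a big index $j\le m$. It satisfies $\varepsilon a\le\varepsilon'|\xi_j|\rho^j$, so (6.1) applies.

In the opposite case, (3.2) gives
$$\mathbb E\big[\min(1,\tilde\xi^2/a^2);|\tilde\xi|\le2a\big]\ge c_0T/(2m). \tag{6.2}$$
We also have
$$\sum_{j<m}(1-\cos(y\rho^j))\ge cm\min(1,y^2)\qquad\text{for }|y|\le\sqrt m. \tag{6.3}$$
This is clear for $|y|\le1$. For $|y|\ge1$, the sum differs by at most $|y|$ from $m\int_0^1(1-\cos(ye^{-xz}))\,dx$. The integral is positive and continuous in $(y,z)$, and it tends to $1$ as $|y|\to\infty$, uniformly in $z\in[1,2]$. This proves (6.3).

Let $1/a\le|\theta|\le1/(\varepsilon a)$. Since $2/\varepsilon\le\sqrt m$, (6.2) and (6.3) yield
$$|\mathbb Ee^{i\theta F}|\le\exp\Big(-\frac12\sum_{j<m}\mathbb E\big[1-\cos(\theta\tilde\xi\rho^j)\big]\Big)\le e^{-cT}.$$
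Now (3.3) gives $Q(F,\varepsilon a)\le C\varepsilon+Ce^{-cT}$, which completes the proof. ∎

**Proof of Proposition 3.1.** It suffices to prove that $\mathbb P(N_k^\kappa>Cu^{12})\le Ce^{-cu}$ for large integers $u$. We may assume that $n>u^3$. We call an event *likely* if its complement has probability at most $Ce^{-cu}$.

*Large terms.* Put $M(b)=\sum_{j\le n}G(be^{j/(4m)})$, and choose $b>0$ with $M(b)=u^2$. Let
$$\mathcal B=\{j\le n:|\xi_j|>be^{j/(4m)}\},\qquad\mu=\mathbb E[\xi;|\xi|\le b].$$
The terms with $j\le m$ in $M(b)$ show that $mG(b)\le2u^2$. Together with (3.1) and the monotonicity of $G$, this gives
$$m|\mu|\le bu\sqrt{2m},\qquad\mathbb P(j\in\mathcal B)\le\frac{3u^2}{m+j},\qquad\mathbb E|\mathcal B|\le u^2. \tag{6.4}$$
It is therefore likely that
$$|\mathcal B|\le3u^2\quad\text{and}\quad j-i>e^{-u}(m+j)\ \text{ for all }i<j\text{ in }\mathcal B. \tag{6.5}$$
The first statement is Chernoff's bound. For the second, the expected number of offending pairs is at most $Cu^4e^{-u}$ by (6.4).

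Decompose
$$F(z)=\sum_{j\in\mathcal B}\kappa^j\xi_je^{-jz/m}+\mu S(z)+g(z).$$
Let $z_*$ be the left endpoint of $I_k$, and let $\mathcal R=\{z:\operatorname{Re}z\ge z_*-1/2,\ |z|\le u^7\}$. Up to sign, the coefficients of $g$ are
$$(\xi_j\mathbf 1\{|\xi_j|\le b\}-\mu)+\xi_j\mathbf 1\{b<|\xi_j|\le be^{j/(4m)}\}.$$
We estimate the first part in $L^2$ and the second in $L^1$, recalling that $n<2m$ when $z_*=0$. For $\operatorname{Re}z\ge z_*-2/3$ this gives
$$\mathbb E|g(z)|\le Cb\big(\sqrt{mG(b)}+mG(b)\big)\le Cu^2b.$$
By subharmonicity, $\mathbb E\sup_{\mathcal R}|g|\le Cu^{16}b$. So it is likely that
$$\sup_{\mathcal R}|g|\le be^u. \tag{6.6}$$

*Removing exponentials.* For a set $\mathcal J$ of at most $7u^2$ non-negative integers, define
$$D_{\mathcal J}=\prod_{i\in\mathcal J}\frac{m\,\partial_z+i}{m+i},\qquad p_{\mathcal J}(j)=\prod_{i\in\mathcal J}\frac{i-j}{m+i}.$$
Then $D_{\mathcal J}e^{-jz/m}=p_{\mathcal J}(j)e^{-jz/m}$. By Rolle's theorem, a real analytic function $f$ has at most $|\mathcal J|$ more zeros in an interval than $D_{\mathcal J}f$. The operator $D_{\mathcal J}$ is a convex combination of derivatives of order at most $|\mathcal J|$. Hence Cauchy's estimates give
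$$|D_{\mathcal J}f(z)|\le e^{u^3}\max_{|\zeta-z|\le1/4}|f(\zeta)|. \tag{6.7}$$
We distinguish three deterministic cases.

*Case 1: $\kappa=1$ and $m|\mu|>be^{u^4}$.* By (6.4) we have $m>e^{u^4}$, and it is likely that all elements of $\mathcal B$ exceed $me^{-u}$. Put $q(z)=m(1-e^{-z/m})$ and $\mathcal J=\mathcal B\cup(\mathcal B+1)\cup\{n+1\}$. Since $qS=m(1-e^{-(n+1)z/m})$,
$$D_{\mathcal J}(qF)=m\mu\,p_{\mathcal J}(0)+D_{\mathcal J}(qg).$$
On the likely events above, $p_{\mathcal J}(0)\ge e^{-8u^3}$, and the last term has modulus at most $Cbe^{u^3+u}$ on $I_k$. Thus $D_{\mathcal J}(qF)$ has no zero in $I_k$, and $N_k^\kappa\le7u^2$.

If $\kappa=-1$ and $m|\mu|>be^{u^4}$, then again $m>e^{u^4}$, so that $|S|\le C$ on $\mathcal R$. In general $|S|\le Cm$ there. Outside Case 1, (6.6) therefore implies
$$\sup_{\mathcal R}|\mu S+g|\le Cbe^{u^4}. \tag{6.8}$$
In the remaining two cases we exclude Case 1 and write $r=u^5$.

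*Case 2: $M(be^r)\ge u$.* For $w>0$ we have $G(we^r)\le\mathbb P(|\xi|>we^{r/2})+e^{-r}G(w)$. Using this and monotonicity in $j$, we find
$$\sum_{j\le n}\mathbb P(|\xi|>be^{r/2+2j/m})\ge\frac18\sum_{j\le n}\mathbb P(|\xi|>be^{r/2+j/(4m)})\ge\frac u{16}.$$
It is thus likely that $\max_{j\in\mathcal B}|\xi_j|e^{-jz/m}\ge be^{r/2}$ for all $z\in I_k$.

Split $I_k$ into at most $|\mathcal B|$ intervals, on each of which a fixed index $j$ attains this maximum. On such an interval, (6.5), (6.7) and (6.8) give
$$|D_{\mathcal B\setminus\{j\}}F|\ge be^{r/2-3u^3}-Cbe^{u^4+u^3}>0.$$
Hence $N_k^\kappa\le|\mathcal B|^2\le9u^4$.

*Case 3: $M(be^r)<u$.* Put $J=\min(n+1,4mr)\ge m$. Shifting the index of summation by $4mr$ shows that $M(b)\le JG(b)+M(be^r)$. Also $JG(be^{2r})\le M(be^r)$. Consequently,
$$JG(b)\ge u^2/2,\qquad G(be^{2r})\le2G(b)/u. \tag{6.9}$$
Let $\mathcal B'=\{j\le n:|\xi_j|>be^{2r+j/(4m)}\}$. As $\mathbb E|\mathcal B'|\le u$, it is likely that $|\mathcal B'|\le3u$. Set
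$$H(z)=D_{\mathcal B'}F(z)=\sum_{j\notin\mathcal B'}\kappa^j\xi_jp_{\mathcal B'}(j)e^{-jz/m}.$$
Each term of $F$ with $j\in\mathcal B\setminus\mathcal B'$ is bounded by $Cbe^{2r}$ on $\mathcal R$. By (6.5), (6.7) and (6.8), it is likely that
$$|H(z)|\le be^{3r}\quad\text{whenever }\operatorname{dist}(z,\mathcal R^c)\ge1/4. \tag{6.10}$$

We now bound $H$ from below at one point, by a lacunary Littlewood–Offord argument of the kind used in [20]. Let $h=\lfloor J/(20u)\rfloor$ and $z_0=2rm/h$. Since $J\ge u^2/2$, we have $h\ge J/(40u)$ and $10u\le z_0\le80u^6$.

Condition on $\mathcal B'$, with $|\mathcal B'|\le3u$. The coefficients remain independent. Cut $[0,20uh)$ into $4u$ intervals of length $5h$, and select $u$ of them that do not meet $\mathcal B'$. Let $\mathcal Q_1,\dots,\mathcal Q_u$ be their middle fifths, in increasing order. For $j\in\mathcal Q_l$, each factor of $p_{\mathcal B'}(j)$ has modulus between $1/(81u)$ and $4r$. Setting $w_l=\exp(-2r\min\mathcal Q_l/h)$, we obtain
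$$e^{-3r}w_l\le|p_{\mathcal B'}(j)|e^{-jz_0/m}\le e^{u^2}w_l,\qquad w_{l+1}\le e^{-10r}w_l,\qquad w_l\ge e^{-40ru}.$$

Let $X_l$ be the contribution of $\mathcal Q_l$ to $H(z_0)$. For $j\in\mathcal Q_l$, (3.1), (3.2) and (6.9) show that the conditional law of $\xi_j$ satisfies
$$\mathbb E\min(1,\tilde\xi_j^2/b^2)\ge(c_0-4/u)G(b),\qquad\mathbb E\xi_j^2\le2b^2e^{6r}G(b).$$
Moreover, $u/80\le hG(b)\le8ru^2$. By (3.4) and Chebyshev's inequality, each of the events
$$be^{-3r}w_l<|\tilde X_l|\le be^{4r}w_l \tag{6.11}$$
has conditional probability at least $1/2$.

Generate each $X_l$ by drawing two independent copies and choosing one of them with a fair coin. Call $l$ *active* if the difference of the two copies satisfies (6.11). Condition on everything except the coins of the active indices. Two outcomes of these coins that first differ at $l$ give values of $H(z_0)$ at distance at least
$$bw_l\Big(e^{-3r}-e^{4r}\sum_{i\ge1}e^{-10ri}\Big)>2be^{-41ru}.$$
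So at most one outcome gives $|H(z_0)|\le be^{-41ru}$. Averaging over the set of active indices, we see that this event has conditional probability at most $(3/4)^u$ given $\mathcal B'$.

It is therefore likely that both (6.10) and $|H(z_0)|>be^{-41ru}$ hold. Apply (3.5) at $z_0$ with radii $z_0-z_*$ and $z_0-z_*+1/4$. It shows that $H$ has at most $Cz_0ru\le Cu^{12}$ zeros in $I_k$. Hence $N_k^\kappa\le3u+Cu^{12}$. ∎

**Proof of Lemma 3.3.** We may assume that $v\ge B$. Form consecutive groups of the $X_i$, closing a group as soon as the standard deviation of its sum reaches $3B$. The last group may be incomplete. The group sums $Y_1,\dots,Y_p$ are $1$-dependent, and $|\operatorname{cov}(Y_l,Y_{l+1})|\le B^2$. Hence $v^2\ge7B^2(p-1)$. Within a group, every sum of consecutive terms has standard deviation at most $8B$.

Let $Y$ be a group sum, let $\mathcal F_i=\sigma(X_1,\dots,X_i)$, and put $M_i=\mathbb E[Y\mid\mathcal F_i]$. By $1$-dependence, $Y-M_{i-1}$ differs by at most $3B$ from the sum of the terms of the group with index at least $i+2$. That sum is independent of $\mathcal F_i$, so
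$$\mathbb E[(Y-M_{i-1})^2\mid\mathcal F_i]\le(11B)^2\qquad\text{for all }i.$$
By the John–Nirenberg inequality for martingales [7, Chapter III], this bound implies $\|Y\|_3\le CB$ with an absolute constant.

For centred $1$-dependent summands with total variance $v^2$, [2, Theorem 2.6] bounds the Kolmogorov distance to the normal law by $Cv^{-3}\sum_l\mathbb E|Y_l|^3$. This is at most $CpB^3/v^3\le CB/v$. ∎
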